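# Equilateral L-shapes suffice for triangle-free planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves, Isenmann and Pennarun proved that every triangle-free planar graph is a contact graph of L-shapes, vertical segments and horizontal segments. We strengthen this theorem: all the L-shapes can be equilateral, and one line can cross every segment and both arms of every L. The representation therefore uses homothets of only three fixed shapes. We show that none of the three can be dropped, which gives a negative answer to a question in their paper. We also show that their theorem on intersection representations has no equilateral version: some n-vertex planar graphs require L-shapes of aspect ratio Ω(√n).

## 1. Introduction

An *L* is the union of a horizontal and a vertical segment, its *arms*, where the left end of the first is the bottom end of the second. This common point is the *corner*, and the other two ends are the *endpoints*. The arm lengths are the *width* and the *height*. The *aspect ratio* is the larger of these divided by the smaller, and the L is *equilateral* if it equals 1.

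A *shape* is an L, a vertical segment or a horizontal segment. A segment is regarded as having one arm. A *contact system* is a finite family of shapes such that any two are disjoint or meet in a single point that is an endpoint of at least one of them. We also require that no point lies in three shapes, which is automatic for triangle-free graphs. The system represents its intersection graph.

### Previous results

Chaplick and Ueckerdt [2] represented triangle-free planar graphs by contacts of axis-parallel segments and L-shapes in two rotations. Gonçalves, Isenmann and Pennarun then proved two conjectures from [2].

**Theorem A** ([1, Theorem 1]). *Every triangle-free planar graph has a contact system.*

**Theorem B** ([1, Theorem 2]). *Every planar graph is the intersection graph of a family of L's.*

To my knowledge these remain the strongest results in their models. Neither prescribes the proportions of the L's. Related results use other shapes, such as segments in three directions [4, 5] or homothetic triangles [6].

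The best previous result on equilateral L's is due to Chaplick, Kobourov and Ueckerdt [3]: a contact system consisting *only of L's* can be made equilateral. Their proof inserts vertices of degree two one at a time. The graphs it covers are 2-degenerate, so it does not apply to any triangle-free planar graph of minimum degree three.

### New results

Our main result strengthens Theorem A and extends the equilateral theorem of [3] to systems containing segments.

**Theorem 1.** *Let G be a triangle-free planar graph or, more generally, any graph with a contact system. If G has n vertices, then it has a contact system in which:*

1. *every L is equilateral;*
2. *the line x + y = 0 passes through the interior of every arm;*
3. *at every contact, an endpoint of one shape lies in the interior of a perpendicular arm of the other;*
4. *all coordinates are integers of absolute value at most (4n + 2)2ⁿ.*

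By scaling one axis, the equilateral L can be replaced by an L of any prescribed proportions. The list of three shapes is minimal.

**Theorem 2.** *There is a bipartite planar graph all of whose contact systems contain both a horizontal and a vertical segment. There is a triangle-free planar graph all of whose contact systems contain an L.*

The authors of [1] ask whether L's and vertical segments suffice for all triangle-free planar graphs. Theorem 2 shows that they do not. A footnote at that point in the arXiv version of [1] credits a proof to Kapelle's unpublished master's thesis, which I have not seen. In view of Theorem 2, I take the footnote to refer to Theorem A.

We do not strengthen Theorem B. Instead, we prove that the analogous strengthening is false, even if "equilateral" is relaxed to "bounded aspect ratio".

**Theorem 3.** *For every integer K ≥ 2 there is a planar graph with O(K²) vertices such that each of its intersection representations by L's contains an L of aspect ratio at least K.*

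Apart from elementary plane topology, the proofs use only Theorem A and Whitney's theorem that a 3-connected planar graph has a unique embedding in the sphere, up to reflection.

## 2. Proof of Theorem 1

We first redraw the system so that a diagonal line meets every arm. The drawing is then determined by a sequence of points on that line, and each L imposes one equation on their spacing. We show that these equations can be solved one after another. A line of slope −1 is also used, in a different way, in [3].

### 2.1 Removing degenerate contacts

Call a contact system *proper* if it satisfies condition 3 of Theorem 1.

**Lemma 4.** *Every contact system can be made proper without changing its graph, and with every L remaining an L.*

*Proof.* Suppose an endpoint z of a shape S lies on a shape T. If z is interior to an arm of T, the two arms are perpendicular, since they cannot overlap. There are three other cases.

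(i) The point z is an endpoint of both shapes, on perpendicular arms. Prolong one arm slightly. This makes the contact proper.

(ii) The point z is an endpoint of both shapes, on collinear arms. Then z is the bottom or left end of one of these arms. As z is not a corner, that shape is a segment. Add a tiny arm to it so that it becomes an L with corner z. This reduces to case (iii).

(iii) The point z is the corner of T. Then S arrives at z from below or from the left.

We remove all contacts of type (iii) simultaneously. Shift each vertical arm horizontally by −εy, where y is the ordinate of its midpoint. Shift each horizontal arm vertically by −εx, where x is the abscissa of its midpoint. Adjust the lengths so that corners and contact endpoints follow the perpendicular arms on which they lie.

For small ε > 0, proper contacts persist and disjoint shapes stay disjoint. In case (iii), an arm arriving from below is now to the right of the vertical arm of T, so it ends in the interior of the horizontal arm of T. The case of an arm arriving from the left is symmetric. ∎

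Proper systems are stable under small shifts of this kind. We may therefore assume that no two arms are collinear, and that no *free* endpoint (one lying on no other shape) is on the supporting line of another arm.

### 2.2 A diagonal drawing

A *floorplan* is a finite set of axis-parallel segments in a rectangular box such that:

- each end of a segment lies in the interior of a perpendicular segment or of a side of the box;
- two segments meet only where an end of one is interior to the other.

All faces of a floorplan are rectangles.

Enclose our proper system in a box. One at a time, prolong each free endpoint until it hits something. Likewise, prolong the vertical arm of each L downwards until it hits something. Call the resulting ends *artificial*. The prolonged arms form a floorplan with m ≤ 2n segments.

The next lemma is the known existence of diagonal rectangulations; see [7, Lemma 2] or [8, Proposition 2]. We include a proof of the form we need.

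**Lemma 5.** *A floorplan with m segments can be redrawn in the box [0, m+1] × [−m−1, 0] so that:*

- *every end lies on the same segment or side of the box as before;*
- *along each side of each segment, and along each side of the box, the ends occur in the same order as before;*
- *the segments contain the points (1, −1), …, (m, −m) in their interiors, one point each.*

*Proof.* Use induction on m, the case m = 0 being trivial. Let R be the top-left face. Its bottom-right corner is an end of a segment. By symmetry, suppose that this segment h is horizontal. Then h is the bottom side of R. It joins the left side of the box to a vertical segment r that reaches the top of the box, where r may be the right side of the box.

Delete h, and prolong to the top of the box all segments that ended on h. These are now exactly the segments that meet the top of the box to the left of r.

Redraw the smaller floorplan by induction and translate it by (1, −1). Move the left and top sides of the box outwards by one unit, prolonging the segments that end on them. Insert h at height −1, from the left side to r, and cut back to h the vertical segments that it crosses. This restores all incidences and orders. ∎

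Apply Lemma 5. Write p(s) for the *position* of a segment s, so that s passes through (p(s), −p(s)). Give the top side of the box the first position, 0, and the right side the last position. The m + 1 intervals between consecutive positions are the *gaps*.

We may give the gaps arbitrary positive lengths. This applies the same increasing map to x and to −y, so it preserves all incidences and the diagonal. From now on, all gap lengths are integers that are at least 2.

For any such lengths, we recover a contact system as follows. For each L, cut off the part of its vertical segment below the left end of its horizontal segment. Retract every other artificial end by one unit.

This removes all artificial contacts. It also keeps all original contacts, for the following reasons.

- Retraction loses none, because a contact in the interior of a segment is at distance at least 2 from its ends.
- On the vertical arm of an L, the original contacts from the right remain above the corner, because their order is preserved.
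- Contacts from the left are right ends of horizontal segments, so they lie above the diagonal. The corner lies below it.

We obtain a contact system of G satisfying conditions 2 and 3. It remains to choose the gap lengths.

### 2.3 Ordering the L's

We work in the floorplan, before trimming. If a vertical segment s has its top end on t, its *stub* is the interval [p(t), p(s)]. If a horizontal segment s has its right end on r, its stub is [p(s), p(r)]. Here t and r may be sides of the box.

Each L, say v, determines four positions a < b < c < d. The interval [a, b] is the stub of its vertical segment, and [c, d] is the stub of its horizontal segment. We have b < c because the corner (b, −c) is below the diagonal. Call [b, c] the *core* of v.

**Lemma 6.** *Any two stubs are nested or disjoint, and distinct segments have distinct stubs. Any two cores are nested or disjoint. Every stub contains a gap that lies in no smaller stub.*

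*Proof.* For a stub [a, b], the floorplan contains the horizontal piece from (a, −a) to (b, −a) and the vertical piece from (b, −a) to (b, −b). Two stubs with a < a′ < b < b′ would therefore give a crossing at (b, −a′).

Left ends of stubs are positions of horizontal segments or of the top side. Right ends are positions of vertical segments or of the right side. Hence no position is both, and any two stubs are nested or disjoint. Equal stubs would require two segments to end at the same point.

Similarly, two cores with b < b′ < c < c′ would give a crossing at (b′, −c). Distinct cores have distinct ends.

Finally, the maximal stubs properly contained in a given stub are disjoint closed intervals, so they cannot cover it. ∎

**Lemma 7.** *The L's can be ordered so that u precedes v whenever a stub of u is properly contained in a stub of v.*

*Proof.* For an L v with positions a < b < c < d, define a continuous function φᵥ on the open interval (a, d). Its graph consists of the upper semicircle on [a, b], the lower semicircle on [b, c], and the upper semicircle on [c, d].

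The functions of two distinct L's never agree. They cannot have a common positive value at a point, by the statement about stubs in Lemma 6. They cannot have a common negative value, by the statement about cores. Their zeros are positions of different segments.

Thus, whenever two domains intersect, one function is below the other throughout the intersection. Write u ≺ v if the function of u is the lower one. A proper containment of a stub of u in a stub of v implies u ≺ v.

The relation ≺ is acyclic by the standard argument for disjoint monotone curves (compare [9]). Suppose there is a cycle, and take a shortest one. It has length at least three. Choose v on it whose domain has the smallest right end d. The domains of its predecessor u and its successor w both contain all points just to the left of d. At those points the three functions are in the order u, v, w. Hence u ≺ w, which gives a shorter cycle.

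Any linear extension of ≺ has the required property. ∎

### 2.4 Making the L's equilateral

Consider an L with positions a < b < c < d. Let σ = 1 if its top end is artificial and σ = 0 otherwise. Define τ in the same way for its right end. After trimming, its height is c − a − σ and its width is d − b − τ. It is therefore equilateral exactly when

$$
(b-a)-\sigma=(d-c)-\tau. \tag{1}
$$

The length of the core cancels, so (1) involves only the lengths of the two stubs.

Start with all gaps of length 2, and process the L's in the order of Lemma 7. If (1) fails for the current L, take the stub on the smaller side of the equation. By Lemma 6, it contains a gap that lies in no smaller stub. Enlarge that gap by the integer amount that makes (1) hold.

The only stubs whose lengths change are the chosen stub and the stubs containing it. The other stub of the current L is disjoint from the chosen one. By Lemma 7, no stub of an earlier L contains the chosen one. Thus all earlier equations remain true, and at the end every L is equilateral.

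The initial total length of the gaps is 2(m + 1) ≤ 4n + 2. Each of the at most n steps at most doubles it, which gives condition 4. Together with Theorem A, this proves Theorem 1. ∎

## 3. Proof of Theorem 2

We first recover a fact from [3].

**Lemma 8.** *A nonempty contact system consisting only of L's has a vertex of degree at most two.*

*Proof.* Apply the construction of Section 2. If the top end of u lies on the horizontal arm of v, then the stub of the vertical arm of u is properly contained in the stub of that horizontal arm. The same holds symmetrically for right ends. Hence no other L ends on the first L in the order of Lemma 7, and that L has at most two contacts. ∎

**Both kinds of segments are needed.** Let Q be the Cartesian product of a 4-cycle and a path on ten vertices. It is a plane quadrangulation with 40 vertices and 76 edges, and it contains five vertex-disjoint cubes. In every face of Q, insert a new 4-cycle and join it to the boundary of the face by a noncrossing perfect matching. Call the resulting graph G.

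The graph G is planar and bipartite. It is 3-connected, since it is built by gluing cubes along 4-cycles. Around each vertex of Q, edges of Q alternate with new edges. By Whitney's theorem, this holds in every plane embedding of G.

Suppose that G has a contact system with no horizontal segment. Assign to each edge of Q an endpoint, of one of its two shapes, that lies at their contact point. Distinct edges receive distinct endpoints. The shapes of Q have 80 endpoints, so only four are unassigned. Consequently, all endpoints in one of the five cubes are assigned.

By Lemma 8, some vertex w of this cube is not an L, so it is a vertical segment. Its two endpoints are its contacts with two neighbours u and v in Q. Every other contact of w is made by an endpoint of a horizontal arm. There are no horizontal segments, so all these arms arrive from the left.

Obtain a plane drawing of G in the usual way, by placing each vertex on its shape and routing the edges alongside the shapes through the contact points. The cyclic order of the edges at w is the cyclic order of the contacts around its segment. Nothing touches the right side of that segment, so wu and wv are consecutive. This contradicts the alternation above.

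Thus every contact system of G contains a horizontal segment. Reflection in the line x = y shows that it also contains a vertical segment.

**L's are needed.** The Cartesian product of a 5-cycle and a path on six vertices is planar and triangle-free. It has 30 vertices, 55 edges and six disjoint 5-cycles. In a contact system using only segments, each of these odd cycles has two adjacent parallel segments, whose contact uses an endpoint of both. This requires at least 55 + 6 = 61 endpoints, but there are only 60. ∎

## 4. Proof of Theorem 3

We build a graph that cannot be represented across two parallel lines, and then force a copy of it into that situation.

Fix K, and call an L *fat* if its aspect ratio is less than K. We identify vertices with their L's. Write (x(v), y(v)) for the corner of v, r(v) for the abscissa of its right endpoint, and t(v) for the ordinate of its top endpoint. We call y(v) the *level* of v.

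### 4.1 General position

Two L's u and v meet exactly when, possibly after exchanging them,

$$
x(u)\le x(v)\le r(u)\qquad\text{and}\qquad y(v)\le y(u)\le t(v).
$$

Lengthen all arms slightly. Then number the L's by nondecreasing x − y and translate the i-th one by (iδ, −iδ), for a sufficiently small δ > 0. All four inequalities become strict for every intersecting pair, while the graph and fatness are preserved.

After a further small perturbation, different L's share no defining coordinate. We assume this from now on. Adjacent L's then cross exactly once. If the horizontal arm of u crosses the vertical arm of v, then x(u) < x(v) and y(u) > y(v).

**Lemma 9.** *Let u₁u₂u₃ be an induced path.*

*(a) If the three horizontal arms cross a common vertical line and y(u₁) > y(u₂) > y(u₃), then the height of u₃ is less than y(u₁) − y(u₃).*

*(b) If the three vertical arms cross a common horizontal line and x(u₁) < x(u₂) < x(u₃), then the width of u₁ is less than x(u₃) − x(u₁).*

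*Proof.* In (a), adjacency gives x(u₁) < x(u₂) < x(u₃). The horizontal arm of u₁ reaches the common line, so it passes above the corner of u₃. The vertical arm of u₃ must stop below it. Part (b) is symmetric. ∎

### 4.2 An obstruction across two lines

A *gadget* is a plane graph X with two nonadjacent *terminals* c and d, such that the outer face is bounded by a 4-cycle cαdβ and the *interior* X° = X − {c, d} is connected.

Set m = 6K², and define a gadget A as follows.

1. Take a path e₁, …, e₅ and join all its vertices to c and d.
2. In each face eᵢeᵢ₊₁z, where z ∈ {c, d}, insert a path f₁, …, f₃ₘ₊₂. Join all its vertices to eᵢ and eᵢ₊₁, and join f₁ to z.
3. In each resulting face efⱼfⱼ₊₁, where e ∈ {eᵢ, eᵢ₊₁}, insert a vertex adjacent to the three vertices of that face.

The gadget A has O(K²) vertices.

**Lemma 10.** *The graph A has no intersection representation in general position in which A° consists of fat L's, and c and d are two vertical lines or two horizontal lines.*

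*Proof.* By symmetry and scaling, let c be the line x = 0 and d the line x = 1. The horizontal arm of each eᵢ crosses both lines, and its vertical arm lies in x < 0.

Let Fᵢ be the set of vertices inserted in the face eᵢeᵢ₊₁d. Their union is connected, meets d and avoids c, so it lies in x > 0. A member of Fᵢ can therefore meet one of e₁, …, e₅ only with its vertical arm.

The vertical arm of f₁ ∈ Fᵢ lies in the strip 0 < x < 1. Among e₁, …, e₅, it crosses exactly eᵢ and eᵢ₊₁, so their levels are consecutive. This holds for every i, so the five levels are monotone. By symmetry, assume they decrease, and put gᵢ = y(eᵢ) − y(eᵢ₊₁). The width of e₄ exceeds 1, so Lemma 9(a) gives

$$
g_2+g_3>1/K. \tag{2}
$$

Fix i for the following definitions. Every fⱼ ∈ Fᵢ has height greater than gᵢ, and hence width greater than gᵢ/K. Let pⱼ be the vertex inserted in the face eᵢfⱼfⱼ₊₁. Call pⱼ *high* if y(pⱼ) > y(eᵢ₊₁), and *low* otherwise.

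- If pⱼ is high, its horizontal arm crosses the vertical arms of fⱼ and fⱼ₊₁ between the levels of eᵢ and eᵢ₊₁. It would also cross any other fₖ between them. Thus fⱼ and fⱼ₊₁ are consecutive in the left-to-right order of the vertical arms of f₁, …, f₃ₘ₊₂.
- If pⱼ is low, its vertical arm passes the level of eᵢ₊₁ without meeting it. Hence x(pⱼ) > r(eᵢ₊₁) > x(fₖ) for every k. In particular, pⱼ crosses the horizontal arm of fⱼ. Its height exceeds gᵢ, so its width exceeds gᵢ/K.

Consider the m disjoint triples (fⱼ, fⱼ₊₁, fⱼ₊₂) for j = 3, 6, …, 3m. Call a triple *ordered* if pⱼ and pⱼ₊₁ are both high. Its vertical arms are then consecutive, with fⱼ₊₁ in the middle. By Lemma 9(b), they span an x-interval of length greater than gᵢ/K. Different ordered triples span disjoint intervals.

The union of Fᵢ − f₁ is connected and avoids both lines. Call i *narrow* if this union lies in 0 < x < 1, and *wide* if it lies in x > 1.

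**Narrow indices have small gaps.** If i is narrow, no pⱼ is low, because r(eᵢ₊₁) > 1. All m triples are ordered, so mgᵢ/K < 1. Thus gᵢ < 1/(6K).

**No two consecutive indices are wide.** If i is wide, then x(p₁) > 1 > x(f₁). Therefore p₁ crosses the horizontal arm of f₁ and is low. It follows that

$$
x(f_1)<1<r(e_{i+1})<x(p_1)<r(f_1). \tag{3}
$$

For i ≤ 3, the level of f₁ lies between those of eᵢ₊₁ and eᵢ₊₂, since f₁ avoids eᵢ₊₂. By (3), any vertical arm in x > 1 that crosses both eᵢ₊₁ and eᵢ₊₂ also crosses f₁. No member of Fᵢ₊₁ is adjacent to f₁, so i + 1 is narrow.

**The final count.** By (2), some i ∈ {2, 3} has g := gᵢ > 1/(2K). This index is wide. Both its neighbours are therefore narrow, and gᵢ₋₁, gᵢ₊₁ < g.

The vertical arm of f₁ ∈ Fᵢ avoids eᵢ₋₁ and eᵢ₊₂, so its height is less than 3g. Hence the interval I = [x(f₁), r(f₁)] has length less than 3Kg. By (3), it contains x(fⱼ) for every j ≥ 2. There are consequently fewer than 3K² ordered triples.

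For each remaining triple, choose one of its two vertices p that is low, say pⱼ. We claim that x(pⱼ) ∈ I. Since j ≥ 3, the vertex fⱼ avoids both f₁ and p₁. Avoiding f₁ forces y(fⱼ) > y(f₁). The vertical arm of p₁ then passes the level of fⱼ to the right of x(fⱼ), so r(fⱼ) < x(p₁). Therefore

$$
1<x(p_j)<r(f_j)<x(p_1)<r(f_1),
$$

as claimed.

Now let pⱼ and pₖ be chosen from different triples, with y(pₖ) < y(pⱼ). The vertical arm of pₖ passes the levels of fⱼ and pⱼ without meeting either. The projections of their horizontal arms together cover [x(fⱼ), r(pⱼ)]. Since x(pₖ) > x(fⱼ), we obtain

$$
x(p_k)>r(p_j)>x(p_j)+g/K.
$$

The chosen vertices thus have abscissas in I that are pairwise more than g/K apart, so there are at most 3K² of them. Altogether there are fewer than 6K² = m triples, a contradiction. ∎

### 4.3 Confining a gadget

Call an L-representation of a gadget X *even* if, for each terminal z, every simple closed curve contained in the union of the L's of X − z crosses z an even number of times.

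If u is a common neighbour of the terminals, its *link* is the part of u between its two crossings with them. The link is *straight* if it is a segment, and *bent* otherwise. Its *type* records which arm of u crosses c and which crosses d. There are four types.

Given a gadget X, define a gadget X⁺ with new terminals c and d. Take nine copies X₁, …, X₉ of X, where Xⱼ has terminals uⱼ, u′ⱼ and outer cycle uⱼαⱼu′ⱼβⱼ.

- Join every uⱼ and u′ⱼ to both c and d.
- Join αⱼ to c, and βⱼ to d, by new paths of length two.
- For j < 9, join u′ⱼ to uⱼ₊₁ by a new path of length two.

To see that X⁺ is a gadget, place the copies side by side, with c above them and d below them.

**Lemma 11.** *In every even representation of X⁺, some copy Xⱼ has the following properties.*

*(a) Its representation is even, and every common neighbour of its terminals within Xⱼ has a straight link.*

*(b) If the links of u₁, …, u₉ are all straight, then Xⱼ° lies inside a rectangle, and the terminals of Xⱼ meet this rectangle in two parallel segments joining opposite sides.*

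*Proof.* We first show that Xⱼ° meets each u ∈ {uⱼ, u′ⱼ} only on the link of u. Suppose it meets u beyond the crossing of u with c. The two sides of that crossing can then be joined without meeting c: follow the link to d, follow d and the added path to βⱼ, pass through Xⱼ°, and return along u. This gives a simple closed curve crossing c exactly once, contrary to evenness. The same argument applies at d.

Three of u₁, …, u₉ have links of the same type, and these links are disjoint. If they are straight, they are parallel segments. If they are bent, they join the same horizontal arm to the same vertical arm. Disjointness then forces their corners to be in the same order in both coordinates.

In either case, the two outer links, together with a piece of one arm of c and a piece of one arm of d, bound a polygon R containing the middle link. The polygon is a rectangle in the straight case and an L-shaped hexagon in the bent case. Let uⱼ have the middle link.

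The union of Xⱼ° is connected, meets this link and avoids the boundary of R. It therefore lies inside R. The link of u′ⱼ meets Xⱼ° and can meet the boundary of R only at its own ends. Hence it also lies in R and has the same type. Both uⱼ and u′ⱼ leave R at the ends of their links and cannot re-enter. This proves (b).

A simple closed curve in the union of Xⱼ − uⱼ cannot use the parts of u′ⱼ outside R, because these are dead ends. The curve thus lies in R. The link of uⱼ divides R into two parts, so the curve crosses uⱼ an even number of times. The same holds for u′ⱼ, and the representation of Xⱼ is even.

Finally, consider a common neighbour of uⱼ and u′ⱼ in Xⱼ. In the straight case it crosses two parallel arms, so its link is straight. In the bent case, one terminal has its corner above and to the right of the corner of the other. A bent link between them would instead put one corner above and to the left of the other. So the link is straight in this case too. ∎

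**Corollary 12.** *The gadget A⁺⁺ has no even representation by fat L's.*

*Proof.* Lemma 11(a) gives a copy of A⁺ with an even representation in which all links between its terminals are straight. Lemma 11(b), applied to this copy, gives a copy of A whose interior lies in a rectangle crossed by its terminals in parallel segments. Extending these segments to lines creates no new intersections with the interior. This contradicts Lemma 10. ∎

### 4.4 Forcing an even representation

Let H be the icosahedron. It is 3-connected, with 12 vertices and 30 edges. Replace every edge cd of H by a copy of A⁺⁺ with terminals c and d. The resulting graph is planar and has O(K²) vertices. Suppose it has a representation by fat L's.

For each vertex c of H, traverse its L from one endpoint to the other. Mark the edges of H whose gadgets make the first and the last crossing. At most 24 edges are marked, so some edge cd is unmarked. Let X be its gadget. We show that the representation of X is even.

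Let W consist of the vertices of H other than c and d, together with the interiors of the gadgets of all edges not incident with d. The graph induced by W is connected, because H − {c, d} is connected. It has no edge to X − c. It contains the vertices making the first and last crossings on c, since cd is unmarked.

We can therefore close the part of c between those two crossings into a closed curve J, using a curve in the union of W. Any simple closed curve in the union of X − c meets J exactly at its crossings with c. Two closed curves in the plane that meet transversally cross an even number of times. This is the evenness condition at c, and the argument for d is the same.

The representation of X is even, contradicting Corollary 12. This proves Theorem 3. ∎
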